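# A short proof of the Lehmann–Lowen theorem on curved deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehmann and Lowen proved that the $n$-derived category of an order $n$ curved deformation of a dg algebra $A$ is compactly generated and has a semiorthogonal decomposition into $n+1$ copies of $D(A)$. We deduce both statements from one construction: an explicit left adjoint to $M\mapsto \ker t^{i+1}/\ker t^i$. The proof uses no resolutions of arbitrary curved modules, no Brown representability and no Morita theory. As supplements, we give a version over arbitrary local artinian bases and a short proof that the semiderived category embeds admissibly.

## 1. Introduction

### The theorem

Let $k$ be a commutative ring, $A$ a dg $k$-algebra, and $R=k[t]/(t^{n+1})$. Let $B=A_n$ be a curved deformation of $A$. This is a graded $R$-algebra structure on $A\otimes_kR$, together with an $R$-linear derivation $d$ of degree $1$ and an element $c\in tB$ of degree $2$. We require that $dc=0$, that $d^2=[c,-]$, and that $B/tB=A$ as dg algebras.

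A *module* is a graded left $B$-module $M$ with an operator $d$ of degree $1$ satisfying the Leibniz rule and $d^2m=cm$. We say *graded module* when no operator $d$ is given. Modules form a pretriangulated dg category, with morphism complexes $\operatorname{Hom}_B(-,-)$ and homotopy category $\operatorname{Hot}(B)$.

Since $c\in tB$, each quotient
$$\operatorname{Gr}^iM=t^iM/t^{i+1}M$$
is a dg $A$-module. The module $M$ is *$n$-acyclic* if all these quotients are acyclic. The *$n$-derived category* $\mathcal D=D^n(A_n)$ is the Verdier quotient of $\operatorname{Hot}(B)$ by the $n$-acyclic modules. Let $\mathcal T_i\subset\mathcal D$ be the full subcategory of those $M$ for which $\operatorname{Gr}^jM$ is acyclic for all $j\ne i$.

**Theorem 1** (Lehmann–Lowen [LL, Theorems 1.1, 4.5, 6.7]). *The category $\mathcal D$ is compactly generated by $n+1$ objects. There is a semiorthogonal decomposition*
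$$\mathcal D=\langle \mathcal T_0,\dots,\mathcal T_n\rangle ,$$
*and each $\operatorname{Gr}^i\colon\mathcal T_i\to D(A)$ is an equivalence.*

The decomposition means that $\operatorname{Hom}(\mathcal T_j,\mathcal T_i)=0$ for $j>i$, and that every object is an iterated extension of objects of $\mathcal T_n,\dots,\mathcal T_0$.

### Previous work

To my knowledge, the proof in [LL] is the only one in the literature. It has three stages.

1. It constructs modules $\Gamma_i$ from a choice of $c/t$. It analyses $\operatorname{Hom}_B(\Gamma_i,M)$ through a series of exact sequences and proves generation by induction on $n$ (§4).
2. It constructs resolutions of arbitrary curved modules by an infinite iteration (§5).
3. The $\Gamma_i$ are not semiorthogonal, so it replaces them by modules with four summands. The resolutions give the decomposition triangles. An endomorphism computation and dévissage then identify the factors with $D(A)$ (§6).

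The later papers [Le] and [LL2] build on these results. For $n=1$, [LL2] describes the left adjoint of $M\mapsto tM$ by an $A_\infty$-functor that selects a variant of $\Gamma_1$.

### What is new

We replace all three stages by Lemma 3. That lemma lifts *every* semifree $A$-module to a curved module with two summands, and a single short exact sequence proves the universal property of the lift. The generators, the decomposition triangles and the equivalences then follow formally from adjunction. The only step retained from [LL] is the comparison of two filtrations, which we reprove as Lemma 2.

I claim no novelty for the "two-sided cone" shape of the lift, which occurs in [KLN], [LV], [LL] and [LL2]. Lifting a differential and recording its failure to square correctly is the classical device of obstruction theory. The contractible module in Lemma 3(a) is a form of Positselski's freely generated cdg module [P1].

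Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements and are not needed for it. They recover related statements of [LL] and add two that are not there: a version over any local artinian base, and a right adjoint to the semiderived embedding in the formal case.

### Standard facts

The proof of Theorem 1 uses only the following.

**(F1)** Every dg $A$-module is quasi-isomorphic to a semifree one. A semifree module $P$ is free as a graded module, and $\operatorname{Hom}_A(P,-)$ preserves acyclicity. See [Ke, §3.1] or [St, Tag 09KK].

**(F2)** Let $\mathcal N$ be a thick subcategory of a triangulated category $\mathcal H$. If $\operatorname{Hom}_{\mathcal H}(X,\mathcal N)=0$, then $\operatorname{Hom}_{\mathcal H}(X,-)=\operatorname{Hom}_{\mathcal H/\mathcal N}(X,-)$ [Kr, Lemma 4.8.1]. If $\mathcal H$ has coproducts and $\mathcal N$ is closed under them, then $\mathcal H/\mathcal N$ has coproducts and the quotient functor preserves them [N1, Corollary 3.2.11]. An adjoint of an exact functor is exact [N1, Lemma 5.3.6].

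## 2. Proof of Theorem 1

For a module $M$ and $i\geq 0$, put
$$K_iM=\ker(t^i\colon M\to M),\qquad S_iM=K_{i+1}M/K_iM .$$
Both $S_i$ and $\operatorname{Gr}^i$ are dg functors from modules to dg $A$-modules. They commute with direct sums and vanish for $i>n$.

**Lemma 2** (cf. [LL, Proposition 3.2]). *Let $i\ge-1$. The complexes $S_jM$ with $j>i$ are all acyclic if and only if the complexes $\operatorname{Gr}^jM$ with $j>i$ are all acyclic. If this holds and $i\ge0$, then $t^i\colon S_iM\to\operatorname{Gr}^iM$ is a quasi-isomorphism.*

*Proof.* For $i\ge 0$ consider the sequence
$$0\to S_{i+1}M\xrightarrow{\;t\;}S_iM\xrightarrow{\;t^i\;}\operatorname{Gr}^iM\xrightarrow{\;t\;}\operatorname{Gr}^{i+1}M\to0. \tag{1}$$
Consecutive maps compose to zero, and exactness at the two ends is clear. It is exact at $S_iM$ because $t^ix=t^{i+1}y$ with $x\in K_{i+1}M$ implies $y\in K_{i+2}M$ and $x-ty\in K_iM$. It is exact at $\operatorname{Gr}^iM$ because $t^{i+1}x=t^{i+2}y$ implies $x-ty\in K_{i+1}M$.

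So if the outer terms are acyclic, the middle map is a quasi-isomorphism. The lemma follows by descending induction from $i=n$. ∎

In particular, $M$ is $n$-acyclic exactly when all $S_iM$ are acyclic. By (F2), $\mathcal D$ has coproducts, and the $S_i$ induce exact functors $\mathcal D\to D(A)$ that preserve coproducts and jointly detect zero objects.

**Lemma 3.** *Let $P$ be a dg $A$-module that is free as a graded module, and let $0\le i\le n$. There is a module $L$ such that:*

**(a)** *$t^{i+1}L=0$, and $L/t^iL$ is contractible;*

**(b)** *$S_iL=P$;*

**(c)** *for every module $M$, the map $S_i\colon\operatorname{Hom}_B(L,M)\to\operatorname{Hom}_A(P,S_iM)$ is a quasi-isomorphism.*

*Proof.* Let $F$ be the free graded $B$-module on a homogeneous basis of $P$, so that $F/tF=P$. Lift the differentials of the basis elements to $F$, and extend by the Leibniz rule to an operator $\nabla\colon F\to F$ of degree $1$. Put $\theta=c-\nabla^2$, where $c$ acts by left multiplication. Then:

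- $\theta$ is $B$-linear, since $\nabla^2(bx)=[c,b]x+b\nabla^2x$;
- $\theta$ commutes with $\nabla$, since $dc=0$;
- $\theta F\subset tF$, since $c\in tB$ and $d_P^2=0$.

Hence $\theta$ induces a map $F/t^iF\to F/t^{i+1}F$. Let $\pi$ be the projection in the opposite direction. Define
$$L=F/t^{i+1}F\ \oplus\ (F/t^iF)[-1],\qquad d(x,y)=(\nabla x+\theta y,\ \pi x-\nabla y),$$
with the usual action $b(x,y)=(bx,(-1)^{|b|}by)$. The Leibniz rule holds because $\pi$ and $\theta$ are $B$-linear. Both commute with $\nabla$, so $d^2=\nabla^2+\theta=c$. Thus $L$ is a module.

(a) Clearly $t^{i+1}L=0$. In $L/t^iL$ both summands are $F/t^iF$ up to shift, and $\pi$ is the identity. So $s(x,y)=(y,0)$ is a $B$-linear map of degree $-1$ with $ds+sd=1$.

(b) We have $S_iL=L/K_iL$. Since $B=A\otimes_kR$ as an $R$-module and $i\le n$, the submodule $K_iL$ consists of the pairs $(x,y)$ with $x$ divisible by $t$. The quotient is $F/tF$ with the differential induced by $\nabla$. This is $P$.

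(c) We claim that the sequence of complexes
$$0\to\operatorname{Hom}_B(L/t^iL,M)\to\operatorname{Hom}_B(L,M)\xrightarrow{\;S_i\;}\operatorname{Hom}_A(P,S_iM)\to0$$
is exact. For a homogeneous map $f\colon L\to M$,
$$S_if=0\iff f(L)\subset K_iM\iff f(t^iL)=0 .$$
This identifies the kernel. For surjectivity, let $g\colon P\to S_iM$ be homogeneous. Since $F$ is free, $g$ lifts to a $B$-linear map $F\to K_{i+1}M$, and this lift kills $t^{i+1}F$. Extending it by zero on the second summand of $L$ gives $f$ with $S_if=g$.

The first complex in the sequence is contractible by (a), so (c) follows. ∎

*Proof of Theorem 1.*

**Step 1: adjoints.** Let $P$ be semifree and let $L$ be as in Lemma 3. By (c), $\operatorname{Hom}_B(L,M)$ is acyclic whenever $M$ is $n$-acyclic. Take $H^0$ in (c) and apply (F2) to $L$ and to $P$. This shows that the functor $S_i$ gives a bijection
$$\operatorname{Hom}_{\mathcal D}(L,M)\xrightarrow{\ \sim\ }\operatorname{Hom}_{D(A)}(P,S_iM)\qquad\text{for all }M\in\mathcal D.$$
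So the identity $P\to S_iL$ is a universal arrow from $P$ to $S_i$. By (F1), $S_i$ therefore has a left adjoint
$$L_i\colon D(A)\to\mathcal D,\qquad L_iP=L,$$
whose unit is invertible. Thus $L_i$ is exact and fully faithful. By (a), $S_jL_i=0$ for $j>i$.

**Step 2: compact generation.** Put $G_i=L_iA$. Then
$$\operatorname{Hom}_{\mathcal D}(G_i,M[p])=H^p(S_iM).$$
These functors of $M$ preserve coproducts and jointly detect zero objects. So $G_0,\dots,G_n$ are compact generators.

**Step 3: the decomposition.** For $j>i$ and $X,Y\in D(A)$,
$$\operatorname{Hom}_{\mathcal D}(L_jX,L_iY)=\operatorname{Hom}_{D(A)}(X,S_jL_iY)=0.$$
Given $M\in\mathcal D$, put $M_n=M$. For $i=n,\dots,0$, complete the counit to a triangle
$$L_iS_iM_i\to M_i\to M_{i-1}\to L_iS_iM_i[1].$$
The functor $S_i$ inverts this counit, and $S_jL_i=0$ for $j>i$. By descending induction, $S_jM_{i-1}=0$ for all $j\ge i$. Hence $M_{-1}=0$, and the essential images of $L_0,\dots,L_n$ form a semiorthogonal decomposition. This also shows that $\mathcal D$ has small Hom sets.

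**Step 4: the factors are the $\mathcal T_i$.** Let $L$ be as in Lemma 3. For $j>i$ we have $\operatorname{Gr}^jL=0$. For $j<i$ the complex $\operatorname{Gr}^jL=\operatorname{Gr}^j(L/t^iL)$ is contractible. So $L_i$ takes values in $\mathcal T_i$.

On $\mathcal T_i$ we have $S_i\cong\operatorname{Gr}^i$ by Lemma 2, so $S_i$ detects zero objects there. For $M\in\mathcal T_i$, the cone of the counit $L_iS_iM\to M$ lies in $\mathcal T_i$ and is killed by $S_i$. It is therefore zero. Thus $L_i$ and $\operatorname{Gr}^i$ are inverse equivalences between $D(A)$ and $\mathcal T_i$. ∎

## 3. Complements

### The recollement

Let $n\ge1$ and $A_{n-1}=B/t^nB$. Restriction of scalars $\iota$ along $B\to A_{n-1}$ has left adjoint $M\mapsto M/t^nM$ and right adjoint $K_n$. All three functors respect the acyclic modules: test with the $\operatorname{Gr}^j$ for $\iota$ and its left adjoint, and with the $S_j$ for $K_n$. So the adjunctions descend to the Verdier quotients.

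Since $K_n\iota=\mathrm{id}$, the functor $\iota\colon D^{n-1}(A_{n-1})\to\mathcal D$ is fully faithful. Applying the $S_j$ shows that the counit $\iota K_nM\to M$ is invertible exactly when $S_nM\cong t^nM$ is acyclic. Finally, $S_n$ is a Verdier quotient functor, because it has a fully faithful left adjoint. This gives the recollement of [LL]:
$$D^{n-1}(A_{n-1})\xrightarrow{\ \iota\ }D^n(A_n)\xrightarrow{\ M\mapsto t^nM\ }D(A).$$

### The original generators

One can also see directly that the modules $\Gamma_0,\dots,\Gamma_n$ of [LL] are compact generators. Write $c=th$. Then
$$\Gamma_i=(B/t^{i+1}B)\,e\oplus(B/t^iB)\,f,\qquad |e|=0,\quad |f|=-1,\quad de=hf,\quad df=te.$$
This is a module, because $t\,dh=dc=0$ forces $dh\in t^nB$, and $t^nf=0$. Put $\Gamma_{-1}=0$ and $S_{-1}=0$.

Evaluation at $e$ and $f$ identifies $\operatorname{Hom}_B(\Gamma_i,M)$ with $K_{i+1}M\oplus K_iM[-1]$ as a graded group. The projection $\Gamma_i\to\Gamma_{i-1}$ makes $\operatorname{Hom}_B(\Gamma_{i-1},M)$ a subcomplex. Since $hK_iM\subset K_iM$, the quotient is, up to shift and signs, the cone of $t\colon S_iM\to S_{i-1}M$.

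Hence all $\operatorname{Hom}_B(\Gamma_i,M)$ are acyclic if and only if all $S_iM$ are acyclic. The functors $\operatorname{Hom}_B(\Gamma_i,-)$ commute with direct sums, so the claim follows from (F2).

### Arbitrary artinian bases

The introduction of [LL] asks how the theory extends to other local artinian bases, and notes that its arguments need a principal ideal. Our proof extends if one uses the filtration by annihilators.

**Proposition 4.** *Let $k$ be a field, and let $(R,\mathfrak m)$ be a commutative local artinian $k$-algebra with residue field $k$ and $\mathfrak m^{n+1}=0\ne\mathfrak m^n$. Let $B=A\otimes_kR$ be a curved deformation of $A$, with $c\in\mathfrak mB$. Put $K_iM=\{x\in M:\mathfrak m^ix=0\}$ and $S_i=K_{i+1}/K_i$. Then the quotient of $\operatorname{Hot}(B)$ by the modules with all $S_iM$ acyclic is compactly generated and has a semiorthogonal decomposition into $n+1$ copies of $D(A)$.*

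*Proof.* Replace powers of $t$ by powers of $\mathfrak m$ in Lemma 3. Only (b) needs comment. For $0\le i\le n$ we have
$$\{x\in F:\mathfrak m^ix\subset\mathfrak m^{i+1}F\}=\mathfrak mF,$$
because $F$ is $R$-free and $\mathfrak m^i\ne\mathfrak m^{i+1}$. Steps 1–3 used Lemma 2 only to describe the acyclic modules in terms of the $S_i$. That description is now the definition. ∎

I make no claim about the quotient defined by the $\mathfrak m$-adic filtration when $\mathfrak m$ is not principal.

## 4. The semiderived category

We now prove the other main result of [LL], their Theorem 1.3. Let $k$ be a field, and return to the setting of Section 1.

We also allow the formal case $n=\infty$ of [LL, §9]. There $R=k[[t]]$ and $B=A[[t]]$ degreewise, all modules are required to be $t$-power torsion, and $\mathcal D$ is the quotient by the modules with all $S_iM$ acyclic. Sequence (1), Lemma 3 and Steps 1–2 hold unchanged for all $i\ge0$. So the $G_i$ again compactly generate $\mathcal D$.

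This section uses two more standard facts.

**(F3)** Let $\mathcal C$ be a shift-closed set of compact objects in a triangulated category with coproducts. Every object $M$ lies in a triangle $X\to M\to Y\to X[1]$, with $X$ in the localizing subcategory generated by $\mathcal C$ and $Y\in\mathcal C^\perp$. In particular, the inclusion of $\mathcal C^\perp$ has a left adjoint [Kr, §§4.9, 5.2].

**(F4)** A coproduct-preserving exact functor out of a compactly generated triangulated category has a right adjoint [N2, Theorem 4.1].

Applied to the shifts of the $G_i$ in the homotopy category, (F3) shows that $\mathcal D$ has small Hom sets when $n=\infty$ as well.

Call a module *cofree* if its graded components are injective $R$-modules. This means free when $n<\infty$ and divisible when $n=\infty$. For cofree $M$, the maps
$$t\colon S_{i+1}M\to S_iM\qquad(0\le i<n) \tag{2}$$
are isomorphisms. So a cofree module is zero in $\mathcal D$ exactly when $S_0M$ is acyclic. When $n<\infty$, a cofree module also satisfies $S_0M\cong M/tM$.

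Positselski's *semiderived category* $D^{\mathrm{si}}$, in its cofree model [P2], is the homotopy category of cofree modules modulo those with $S_0M$ acyclic. So there is a natural functor $D^{\mathrm{si}}\to\mathcal D$. Let $\mathcal W\subset\mathcal D$ be the full subcategory of modules for which all the maps (2) are quasi-isomorphisms.

**Theorem 5.** *For $n\le\infty$, the functor $D^{\mathrm{si}}\to\mathcal D$ is fully faithful with essential image $\mathcal W$, and it has both adjoints.*

In [LL], both adjoints are obtained for $n<\infty$, and the left adjoint for $n=\infty$.

*Proof.* **The subcategory $\mathcal W$ is admissible.** By Yoneda's lemma, the maps (2) are induced on cohomology by morphisms $G_i\to G_{i+1}$. Their cones are compact, and $\mathcal W$ is the right orthogonal of all shifts of these cones. So $\mathcal W$ is closed under coproducts, and its inclusion has a left adjoint by (F3). This left adjoint sends the $G_i$ to compact generators of $\mathcal W$. By (F4), the inclusion also has a right adjoint.

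**Every module $N$ embeds in a cofree module.** We use a construction from [P1]. Let $J$ be the $t$-power torsion part of the coinduced graded module $\operatorname{Hom}_k(B,N)$. It is $R$-injective, because $B$ is $R$-flat and, when $n=\infty$, the torsion part of a divisible module is divisible. Let $j\colon N\to J$ be the canonical embedding of graded modules. The pairs $(x,y)$ of elements of $J$ with $|y|=|x|+1$ form a cofree module under
$$b(x,y)=\bigl(bx,\ (db)x+(-1)^{|b|}by\bigr),\qquad d(x,y)=(y,cx).$$
The map $m\mapsto(jm,\,j\,dm)$ is a closed embedding of $N$ into it.

**Every $M\in\mathcal W$ has a closed map to a cofree module that is invertible in $\mathcal D$.** Choose an exact sequence of modules $0\to M\to I^0\to I^1\to\cdots$ with all $I^p$ cofree. Let $I$ be the direct sum totalization of $I^\bullet$. It is cofree, and there is a closed map $M\to I$. Since $M$ and $I$ both lie in $\mathcal W$, it suffices to show that $S_0M\to S_0I$ is a quasi-isomorphism.

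The complex $S_0I$ is the totalization of $\operatorname{Hom}_R(k,I^\bullet)$. Canonical truncation in the resolution degree gives it an exhaustive increasing filtration starting with $S_0M$. The successive quotients are quasi-isomorphic to $\operatorname{Ext}^p_R(k,M)[-p]$ for $p\ge1$. The differential on $\operatorname{Ext}^p_R(k,M)$ is induced by the $R$-linear map $d_M$, because the differentials of the $I^q$ lift $d_M$. It remains to show that these Ext complexes are acyclic.

We compute them from the minimal free resolution of $k$. By (1), the surjections $t\colon\operatorname{Gr}^iM\to\operatorname{Gr}^{i+1}M$ are quasi-isomorphisms for $i<n$, as are the injections (2).

- Suppose $n<\infty$. For odd $p$, the Ext complex is $K_nM/tM$, the kernel of $t^n\colon\operatorname{Gr}^0M\to\operatorname{Gr}^nM$. For even $p>0$, it is $K_1M/t^nM$, the cokernel of $t^n\colon S_nM\to S_0M$. Both are acyclic.
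- Suppose $n=\infty$. Only $\operatorname{Ext}^1_R(k,M)=M/tM$ can be nonzero. Since $M$ is torsion, this is the increasing union of the acyclic kernels of $t^i\colon\operatorname{Gr}^0M\to\operatorname{Gr}^iM$. So it is acyclic.

**Conclusion.** The essential image is therefore $\mathcal W$. Let $X$ and $Y$ be cofree. A morphism $X\to Y$ in $\mathcal D$ is represented by a roof $X\to M\leftarrow Y$ whose second arrow is invertible in $\mathcal D$. Then $M\in\mathcal W$, so composing with $M\to I$ gives a roof of cofree modules. This proves fullness.

If a closed map $X\to Y$ vanishes in $\mathcal D$, then its composite with some such arrow $Y\to M$ is null-homotopic. Composing further with $M\to I$ shows that it vanishes in $D^{\mathrm{si}}$. This proves faithfulness. ∎

## References

[Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994), 63–102.

[KLN] B. Keller, W. Lowen, P. Nicolás, *On the (non)vanishing of some "derived" categories of curved dg algebras*, arXiv:0905.3845.

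[Kr] H. Krause, *Localization theory for triangulated categories*, in: Triangulated Categories, London Math. Soc. Lecture Note Ser. 375, 2010.

[Le] A. Lehmann, *Hochschild cohomology parametrizes curved Morita deformations*, arXiv:2406.04945.

[LL] A. Lehmann, W. Lowen, *Filtered derived categories of curved deformations*, arXiv:2402.08660.

[LL2] A. Lehmann, W. Lowen, *Hochschild cohomology and extensions of triangulated categories*, arXiv:2503.13700.

[LV] W. Lowen, M. Van den Bergh, *The curvature problem for formal and infinitesimal deformations*, arXiv:1505.03698.

[N1] A. Neeman, *Triangulated Categories*, Ann. of Math. Studies 148, Princeton University Press, 2001.

[N2] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996), 205–236.

[P1] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, arXiv:0905.2621.

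[P2] L. Positselski, *Weakly curved $A_\infty$-algebras over a topological local ring*, arXiv:1202.2697.

[St] The Stacks Project Authors, *The Stacks Project*.
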